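# Global anisotropy created by dilute "random local anisotropy" defects of arbitrary strength, and long-range order in the *O(n)* model

Claude

*Autonomous unpublished manuscript*

## Abstract

The global anisotropy created by a concentration $x$ of defects with random easy axes is found to leading order in $x$ and to all orders in the ratio $K_0/J$ of local anisotropy to exchange. In dimension $d=2$ it is of order $Jx/\ln(1/x)$, whereas perturbation theory gives $x\ln(1/x)$. For $d=2,3$ and every $n\ge2$, a unique nondegenerate easy axis of this anisotropy is proved to produce almost saturated long-range order at small $x$, up to temperatures proportional to the anisotropy constant. For $d=3$ the same holds for several easy axes related by a symmetry of the defect distribution. Distributions arbitrarily close to the isotropic one are included. For the cubic distribution, low-temperature order is proved for all $d\ge2$, all concentrations and all $K_0$.

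## 1. Introduction

Whether a magnet with random easy axes can order is an old question. The Imry–Ma argument [1], made rigorous for isotropic random fields in Ref. [2], predicts that isotropic disorder destroys ferromagnetism for $d<4$. Renormalization-group studies suggest that a cubic distribution of axes permits it (see the review [3]).

Berzin, Morosov and Sigov [4] calculated the defect-induced global anisotropy to second order in $K_0$. Comparing energies, they argued that an easy axis restores order at low concentration, and at any concentration if the distribution is strongly anisotropic. For $d=2$ they later predicted an Imry–Ma phase whenever the asymmetry of a uniaxial distribution is below a threshold of order $K_0/J$, independent of concentration [5].

I know of no proof of order for these distributions. The closest theorems, due to Crawford [6] for $d=3$ and to Crawford and Ruszel [7] for $d=2$, concern the X-Y model in a weak random field along a fixed line. They use $n=2$, the weakness of the field, and a reflection symmetry of each sample. The argument of Ding and Zhuang [8] needs only a statistical symmetry. However, it and its generalization [9] require a Peierls condition for the pure system, which fails here.

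This paper aims to find the anisotropy without expanding in $K_0$ (Theorem 1), and to prove long-range order at low concentration (Theorem 2) and, for the cubic distribution, at every concentration (Theorem 3). The results correct the two-dimensional formula of Ref. [4] and show that the threshold of Ref. [5] disappears as $x\to0$.

## 2. Energy of the spin system

Unit spins $s_i\in\mathbb R^n$, $n\ge2$, occupy a cube $\Lambda\subset\mathbb Z^d$ with free boundaries. Each site independently carries a defect with probability $x$. The defect axes $\pm\mathbf n_l$ are independent, with an even distribution $\mu$. We set $J=1$ and fix $K=K_0/J>0$. Up to a constant, the energy of a region $A$ is

$$H_A=D_A+\frac K2\sum_{\text{defects }l\in A}\left[1-(s_l\cdot\mathbf n_l)^2\right],\qquad D_A=\frac12\sum_A|\nabla s|^2. \tag{1}$$

Sums of gradients run over the nearest-neighbor bonds inside $A$. The disorder is denoted by $\omega$, the average over it by $\mathbb E$, and the Gibbs average at temperature $T$ by $\langle\cdot\rangle$.

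Lattice distances are taken in the maximum norm. Positive constants $c,C$ depend only on $d,n,K,\mu$ unless a subscript indicates otherwise, and $o(\cdot)$ refers to $x\to0$. The angle between a direction and an axis is $\alpha(m,\mathbf n)=\arccos|m\cdot\mathbf n|$.

In a box $Q$ with sides of order $r$ and mean spin $\bar s_Q$, we use the Poincaré and Sobolev inequalities

$$\sum_Q|s-\bar s_Q|^p\le Cr^p\sum_Q|\nabla s|^p\quad(p=1,2),\qquad \sum_Q|s-\bar s_Q|^6\le CD_Q^3\quad(d=3). \tag{2}$$

Until Section 6.2, $d$ is 2 or 3.

## 3. Anisotropy to all orders in $K_0$

For $d=3$, the exchange energy needed to turn one spin through an angle $\theta\le\pi/2$ is

$$\kappa(\theta)=\inf\Big\{\sum(1-\cos\nabla\varphi):\ \varphi\text{ has finite support},\ 0\le\varphi\le\varphi_0=\theta\Big\}.$$

The best constant in $\varphi_0^2\le\chi\sum|\nabla\varphi|^2$ is the lattice Green function at the origin, $\chi\approx0.253$. Hence $\kappa\ge c\theta^2$ and $\kappa=\theta^2/(2\chi)+O(\theta^4)$. The function $\kappa$ is continuous and increasing. It is also convex, because $1-\cos$ is convex on $[-\pi/2,\pi/2]$.

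Define

$$\nu=1,\qquad F(\alpha)=\min_\theta\Big[\kappa(\theta)+\frac K2\sin^2(\alpha-\theta)_+\Big]\qquad(d=3), \tag{3}$$

$$\nu=\frac1{\ln(1/x)},\qquad F(\alpha)=2\pi\alpha^2\qquad(d=2), \tag{4}$$

$$\varepsilon=x\nu,\qquad w(m)=\int F(\alpha(m,\mathbf n))\,\mu(d\mathbf n). \tag{5}$$

We shall show that $\varepsilon w(m)$ is the anisotropy energy per site. It is a nonlinear analogue of the capacity term for perforated media [10].

The function $F$ is nondecreasing and $F\ge c\alpha^2$. At each point, $F(\alpha(\cdot,\mathbf n))$ is touched from above by a function with uniformly bounded first and second derivatives. For $d=3$ take $\kappa(\theta)+\frac K2[1-(Om\cdot\mathbf n)^2]$, with the optimal rotation $O$ held fixed. For $d=2$ use the squared angle to the nearer of $\pm\mathbf n$. Thus $w$ is Lipschitz. If $w_0$ is its minimum and $\mathcal M$ its set of minimizers, then also

$$w(m)-w_0\le C\,\mathrm{dist}(m,\mathcal M)^2. \tag{6}$$

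A *cell* is a cube $P$ of side $\ell=\lceil(M/x)^{1/d}\rceil$, where $M$ is a large fixed number. Let $\xi$ be the least multiple of $\ell$ above $\varepsilon^{-1/2}$, and put $E_0=\xi^{d-2}$. Then $\ell/\xi\to0$ and $\varepsilon\xi^2\to1$.

Write $H_P^*(u)$ for the minimum of $H_P$ over configurations equal to $u$ on the faces of $P$. Let $Y_P\ge0$ be the least number such that, for all configurations $s$ and $u$,

$$H_P(s)\ge\varepsilon\sum_Pw(s_i)+\frac1{12|P|}\Big(\sum_P|\nabla s|\Big)^2-Y_P, \tag{7}$$

$$H_P^*(u)\le\varepsilon\sum_Pw(u_i)+4|P|\max_P|\nabla u|^2+Y_P, \tag{8}$$

$$H_P^*(u)\le2D_P(u)+2\varepsilon|P|\max F+Y_P. \tag{9}$$

The error $Y_P$ depends only on the disorder in $P$.

**Lemma 1.** *Given $\delta>0$, every sufficiently large $M$ has the following property. For each $\zeta>0$ and all sufficiently small $x$,*

$$\mathbb E\exp(\zeta Y_P/E_0)\le\exp(\zeta\delta\varepsilon|P|/E_0). \tag{10}$$

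*Proof.* Two steps for $d=2$ are deferred to Section 4. Let $N_P$ be the number of defects in $P$, and

$$X=\big|N_P-x|P|\big|+\sup_m\Big|\sum_lF(\alpha(m,\mathbf n_l))-x|P|w(m)\Big|.$$

For fixed $m$ the last expression has variance at most $CM$, and its Lipschitz constant in $m$ is at most $C(N_P+M)$. A finite net on the sphere therefore gives $\mathbb EX/M\to0$ as $M\to\infty$. We claim that, at fixed $M$,

$$(Y_P/\nu-CX)_+\to0\quad\text{in mean square}. \tag{11}$$

Call the defects $r$-separated if they are at distance at least $r$ from each other and from the faces of $P$. This fails with probability at most $C_Mr/\ell$.

*Lower bound.* We have $(\sum|\nabla s|)^2\le6|P|D_P$. So the error needed in (7) is at most $CM\nu$, and it is zero unless $D_P\le CM\nu$. Since the error divided by $\nu$ is bounded, we may assume that $N_P$ is bounded and that the defects are $r_1$-separated, with $r_1=\ell/\ln^{1/4}\ell$.

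Let $m$ be a unit vector nearest to $\bar s_P$, and let $\phi_i\le\pi|s_i-\bar s_P|$ be the angle between $s_i$ and $m$. By (2),

$$|P|^{-1}\sum_P\phi_i^2\le CM\nu\ell^{2-d}\to0. \tag{12}$$

In particular, $\varepsilon\sum w(s_i)=\varepsilon|P|w(m)+o(\nu)$.

Put $\alpha_l=\alpha(m,\mathbf n_l)$. By the triangle inequality, each bond has energy at least $1-\cos\nabla\phi$, and defect $l$ has energy at least $\frac K2\sin^2(\alpha_l-\phi_l)_+$. We claim that the cube $Q_l$ of radius $r_1/3$ about the defect satisfies

$$H_{Q_l}(s)\ge\nu[F(\alpha_l)-o(1)]. \tag{13}$$

For $d=3$, fix $\eta>0$. The Sobolev inequality bounds the number of sites with $\phi>\eta$ independently of $x$. The component of this set containing $l$, if there is one, therefore lies well inside $Q_l$. Put $\theta=\min((\phi_l-\eta)_+,\pi/2)$. The function equal to $\min((\phi-\eta)_+,\theta)$ on that component and zero elsewhere is admissible for $\kappa(\theta)$. Its gradients are no larger than those of $\phi$. Thus $H_{Q_l}\ge F(\alpha_l)-K\eta$, which gives (13).

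The cubes $Q_l$ fill a vanishing fraction of $P$. If $D'$ is the exchange energy of the remaining bonds, the Schwarz inequality gives

$$\Big(\sum_P|\nabla s|\Big)^2\le12|P|\,[D'+o(\nu)].$$

Adding (13) over the defects proves (7) with error $\nu X+o(\nu)$.

*Upper bounds.* Leaving $u$ unchanged shows that the errors in (8) and (9) are at most $KN_P/2$. For $r_2=\ell/\ln^5\ell$, separation fails with probability $o(\nu^4)$, and this event is negligible in (11). So assume that the defects are $r_2$-separated.

Uniformly in $\alpha$, there is a profile $0\le\varphi\le\alpha$, supported within distance $r_2/3$ of the origin, with

$$\sum(1-\cos\nabla\varphi)+\frac K2\sin^2(\alpha-\varphi_0)\le\nu[F(\alpha)+o(1)]. \tag{14}$$

For $d=3$ this follows from (3) and Dini's theorem.

Center the profile for $\alpha(u_l,\mathbf n_l)$ at each defect. Rotate $u_i$ through $\varphi_i$ in the plane of $u_l$ and $\mathbf n_l$, in the sense that turns $u_l$ toward the axis. The result $s$ obeys $|\nabla s|\le|\nabla u|+\beta$, where $\beta=2\sin(|\nabla\varphi|/2)$. Hence

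$$H_P(s)\le D_P(u)+\sum\beta|\nabla u|+\nu\sum_l[F(\alpha(u_l,\mathbf n_l))+o(1)].$$

The inequality $2\beta|\nabla u|\le\beta^2+|\nabla u|^2$ gives (9).

For (8), put $G=\max|\nabla u|$, so that $D_P(u)\le\frac32|P|G^2$. The cross term is at most $CGN_P(\nu r_2^d)^{1/2}$. Replacing $\nu\sum F$ by $\varepsilon\sum w(u_i)$ costs at most $\nu X+C\nu(N_P+M)\ell G$. Each of the two terms linear in $G$ is at most $|P|G^2+o(\nu)(N_P+M)^2$. So (8) and (9) hold with error $C\nu X+o(\nu)(N_P+M)^2$, and (11) follows.

Finally, $Y_P\le C(N_P+M)$ always, and $\nu/E_0\to0$. Thus $e^{\zeta Y_P/E_0}\to1$ in mean square. The inequality $e^y\le1+ye^y$ and (11) now give (10). ∎

If the face spins all equal $m$, then $\sum|s_i-m|\le\ell\sum|\nabla s|$. The right side of (7) is then at least $\varepsilon|P|[w(m)-C\varepsilon\ell^2]-Y_P$, and $\varepsilon\ell^2\to0$. Together with (8), (10) and Jensen's inequality, this proves the following.

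**Theorem 1.** *For $d=2,3$, $n\ge2$, and arbitrary $K$ and $\mu$,*

$$\lim_{M\to\infty}\limsup_{x\to0}\ \mathbb E\sup_m\Big|\frac{H_P^*(m)}{\varepsilon|P|}-w(m)\Big|=0.$$

In the normalization of Ref. [4], the global anisotropy constant is therefore $K_{eff}=2J\varepsilon(\max w-w_0)$ to leading order in $x$.

## 4. The two-dimensional case

It remains to prove (13) and (14) for $d=2$. We use two standard facts about a square of radius $\rho$ [11]. The Dirichlet Green function at its center is $\chi_\rho=(2\pi)^{-1}\ln\rho+O(1)$. The harmonic measure of any boundary site, seen from the center, is at most $C/\rho$. For $\rho$ of order $r_1$ or $r_2$ we have $\chi_\rho^{-1}=4\pi\nu(1+o(1))$.

For (14), take the Green function normalized to $\varphi_0=\alpha$. Its energy is at most $\alpha^2/(2\chi_\rho)$, as required.

For (13), suppose first that $\phi_l\le\alpha_l-\nu^{1/4}$. Then the defect term alone exceeds $c\nu^{1/2}\gg\nu$.

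In the remaining case, (12) shows that the mean of $\phi^2$ over $Q_l$ is at most $CM\nu\ln^{1/2}\ell=o(1)$. So some concentric square of radius $\rho\in[r_1/6,r_1/3]$ has boundary mean of $\phi$ equal to $o(1)$. The mean $\bar\phi$ with respect to harmonic measure is then also $o(1)$. Summation by parts against the Green function gives

$$(\phi_l-\bar\phi)^2\le\chi_\rho\sum_{Q_l}|\nabla\phi|^2.$$

Every gradient is $o(1)$, because $D_P\le CM\nu$. Hence $D_{Q_l}\ge(\frac12-o(1))\sum|\nabla\phi|^2\ge\nu[2\pi\alpha_l^2-o(1)]$. This completes the proof of Lemma 1.

Thus in two dimensions $K_0$ drops out of the leading term. The easy directions minimize the mean squared *angle* to the defect axes.

## 5. Examples of anisotropic distributions

We shall need the following condition.

**(E)** The set $\mathcal M$ is finite, and $w(m)-w_0\ge c\,\mathrm{dist}(m,\mathcal M)^2$. Each $q\in\mathcal M$ is carried to a fixed $q_0\in\mathcal M$ by an orthogonal map $g_q$ that preserves $\mu$. If $d=2$, then in addition $g_q\mathbf n=\pm\mathbf n$ for $\mu$-almost every $\mathbf n$.

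For a single easy axis the symmetry requirement is automatic, with $g_q=\pm1$.

*Uniaxial distribution.* Let $\mu$ have density proportional to $1+\tau(\mathbf n\cdot e)^2$ with $\tau>0$, as in Ref. [5]. Averaging first at fixed $\alpha$ shows that $w$ is a constant plus a multiple of $(m\cdot e)^2$. The coefficient has the sign of the covariance of $F(\alpha)$ and $\cos^2\alpha$ under the isotropic law, which is negative. So (E) holds for every $\tau>0$ and every $K$.

*A dense family.* Take any $\mu$, choose $q\in\mathcal M$, and mix in the axis $\pm q$ with weight $\tau>0$. Since $F\ge c\alpha^2$, the new distribution satisfies (E). Thus (E) holds on a set of distributions that is dense in total variation.

*Cubic distribution.* Let the $n$ coordinate axes be equally likely. Then

$$w(m)=\frac1n\sum_af(m_a^2),\qquad f(\cos^2\alpha)=F(\alpha).$$

We show that $f$ is strongly convex on closed subintervals of $(0,1)$. For $d=2$ this follows from $f'=-4\pi\alpha/\sin2\alpha$. For $d=3$ we use the convexity of gradient energy in the squared amplitudes, a device known from Ref. [12].

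Let $p^\pm=\cos^2\alpha^\pm$ lie in such a subinterval. In (3), $\theta=0$ is not optimal because $\kappa\le C\theta^2$. Nor is $\theta\ge\alpha$, because $\kappa$ has a positive left derivative there. By compactness, the optimal angles satisfy $c\le\theta^\pm\le\alpha^\pm-c$.

Take nearly optimal profiles $\varphi^\pm$ and put $v_i^\pm=(\cos(\alpha^\pm-\varphi_i^\pm),\sin(\alpha^\pm-\varphi_i^\pm))$. All components are at least $c$. Define

$$z_i^a=(v_i^{+a},v_i^{-a})/\sqrt2\quad(a=1,2),\qquad v_i=(|z_i^1|,|z_i^2|).$$

Then $v$ is a trial configuration for $p=(p^++p^-)/2$. Its energy is the mean of the two energies minus

$$\sum_{\langle ij\rangle,a}\big(|z_i^a||z_j^a|-z_i^a\cdot z_j^a\big)\ge c\sum_a\sum\Big|\nabla\frac{v^{+a}}{v^{-a}}\Big|^2\ge c\sum_a(\rho_a^+-\rho_a^-)^2.$$

Here $\rho_a^\pm=v_0^{\pm a}/v_\infty^{\pm a}$, and the last step uses $\chi<\infty$.

For either sign, $\rho_1^2p+\rho_2^2(1-p)=1$ and $\rho_1-\rho_2=2\sin\theta/\sin2\alpha\ge c$. Subtracting the two identities gives $|p^+-p^-|\le C\sum_a|\rho_a^+-\rho_a^-|$. Strong convexity follows.

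Consequently $w-w_0\ge c\sum_a(m_a^2-1/n)^2$. The minima are the $2^n$ diagonal directions, and (E) holds with $g_q$ a change of coordinate signs. The maxima lie on the coordinate axes, so

$$K_{eff}=2J\varepsilon\Big[\frac{n-1}nF(\pi/2)-F(\arccos n^{-1/2})\Big]. \tag{15}$$

For $d=3$ and small $K$, Eq. (3) gives $F=\frac K2\sin^2\alpha-\frac12\chi K^2\sin^2\alpha\cos^2\alpha+O(K^3)$. The lowest term of (15) is then $x\chi K_0^2(n-1)/(Jn^2)$, which is Eq. (22) of Ref. [4].

For $d=n=2$, on the other hand,

$$K_{eff}=\frac{\pi^3}{4}\,\frac{Jx}{\ln(1/x)}.$$

The law $x\ln(1/x)$ in Eq. (24) of Ref. [4] can therefore describe only an intermediate range of concentrations.

An isotropic admixture merely rescales $w$ and adds a constant. So for $d=3$, condition (E) holds for every mixture of the isotropic and cubic distributions with nonzero cubic weight.

## 6. Phase diagram

### 6.1. Low concentration

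**Theorem 2.** *Let $d=2$ or $3$, $n\ge2$, $K_0>0$, and assume (E). For every $\delta>0$ there are $x_0,c_0>0$ with the following property. For $0<x<x_0$ there is a length $L$ such that*

$$\mathbb E\big\langle\mathrm{dist}(\bar s_\Lambda,\mathcal M)\big\rangle\le\delta$$

*for all $0<T\le c_0J\varepsilon$ and all cubes $\Lambda$ of side $2^NL$, $N\ge1$.*

In particular, $\mathbb E\langle|\bar s_\Lambda|\rangle\ge1-\delta$ uniformly in the volume. As in Refs. [6, 7], the proof removes coarse-grained contours by changing the spins in a collar. The parameters are chosen in this order: a small $\gamma$, a large integer $R\ge100$, a large $M$, and a small $x$. Constants with subscript $R$ may also depend on $\gamma$.

**Blocks and contours.** Tile $\Lambda$ by cells. For a union of cells $A$, define the excess energy

$$h(A)=H_A-\varepsilon w_0|A|+Y(A),\qquad Y(A)=\sum_{P\subset A}Y_P.$$

By (7), $h$ is a sum of nonnegative contributions from cells and from bonds between cells. Also $D_A\le h(A)+\varepsilon w_0|A|$.

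Let $Q(i,r)$ be the set of sites of $\Lambda$ within distance $r$ of $i$. Let $\bar s(i,r)$ be its mean spin, and put $G(i,r)=|Q|^{-1}\sum_Q|\nabla s|$. Adding or removing one face at a time shows that, for neighbors $i,j$ and $|r-r'|\le1$,

$$|\bar s(i,r)-\bar s(j,r')|\le CG(i,r+2). \tag{16}$$

Let $Q^+$ be the union of the cells meeting $Q(i,r)$. For $\ell\le r\le\xi+2$, Eqs. (2), (7), condition (E) and the Schwarz inequality give

$$G(i,r)^2+\varepsilon\,\mathrm{dist}(\bar s(i,r),\mathcal M)^2\le Cr^{-d}h(Q^+). \tag{17}$$

Now tile $\Lambda$ by *blocks* of side $L=R\xi$. Let $B^*$ be the union of the block $B$ and all blocks touching it. Call $B$ *good* if $h(B^*)\le\gamma E_0$, and *bad* otherwise.

For a good block, (17) puts every $\bar s(i,\xi)$ with $Q(i,\xi)\subset B^*$ within $C\sqrt\gamma$ of $\mathcal M$. These means vary slowly with $i$, so for small $\gamma$ they are all near one point $q_B\in\mathcal M$, the *label* of $B$. Touching good blocks have equal labels. By (2) and (17), $|\bar s_B-q_B|\le C\sqrt\gamma$.

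A *contour* $\Gamma$ is a connected component of the union of the closed bad blocks. Let $k$ be its number of blocks, and $\partial\Gamma$ the family of good blocks touching it. We use two classical properties of a cube [13]:

1. Each component of the complement of a closed connected set has a connected boundary.
2. If finitely many disjoint closed sets together separate two points, then one of them does.

By the first property, the blocks of $\partial\Gamma$ in any one component of $\Lambda\setminus\Gamma$ share a label $q$. Put $g=g_q$ on that component and $g=1$ on $\Gamma$. The field $g$ acts site by site on spins and on defect axes.

Define

$$A_0=\bigcup_{B\in\Gamma}B^*,\qquad U=\bigcup_{B\in\Gamma\cup\partial\Gamma}B^*,\qquad b=3^{-d}\gamma E_0/16.$$

Then $h(A_0)\ge16bk$, and $U$ has at most $5^dk$ blocks.

**Lemma 2.** *There is an $R$, independent of $M$, such that for small $x$ every configuration $s$ with contour $(\Gamma,g)$ admits a configuration $\tilde s$, equal to $gs$ outside $U$, with*

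$$H_\Lambda^{g\omega}(\tilde s)\le H_\Lambda^\omega(s)-\tfrac12h(A_0)+2Y(U). \tag{18}$$

*Proof. Choice of a cut.* Define a measure $\lambda$ on sites as the sum of three parts:

- the excess $h(P)$ of each cell, spread uniformly over $P$;
- the energy of each bond between cells;
- the energy of each bond in a cell with $D_P>2\varepsilon w_0|P|$.

A bond energy is placed at one end of the bond. The cells in the third part have $D_P\le2h(P)$. So for $B\in\partial\Gamma$, the cells and bonds of $B^*$ carry mass at most $3\gamma E_0$.

By the weak Hardy–Littlewood maximal inequality in one dimension, there is an integer $\rho_B\in[L/3,L/2]$ with

$$\lambda\{i:|\mathrm{dist}(i,B)-\rho_B|\le t\}\le C\gamma E_0t/L\qquad(1\le t\le L/3). \tag{19}$$

Let $A$ be the union of $\Gamma$ and the $\rho_B$-neighborhoods of the blocks $B\in\partial\Gamma$. Define the *depth* $t_i=\mathrm{dist}(i,\Lambda\setminus A)$, which is infinite if $A=\Lambda$.

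If $1\le t_i\le10\xi$, a nearest site outside $A$ is at distance $\rho_B+1$ from some $B\in\partial\Gamma$. Its block touches $B$ but not $\Gamma$. Hence $Q(i,20\xi)\subset B^*$, and $g=g_{q_B}$ on this cube. Moreover, (19) gives

$$\lambda(Q(i,2t_i))\le C\gamma t_i^{d-2}/R. \tag{20}$$

This step uses $d\le3$.

*Smoothing.* We average over a radius that grows with the depth, a device from the theory of harmonic maps [14]. Put $r_i=\min(\lfloor t_i/2\rfloor,\xi)$ and $q_i=g_i^{-1}q_0$. Let $\psi_i$ equal 1 for $t_i\le2\xi$ and 0 for $t_i\ge3\xi$, and be linear in between. Set

$$y_i=q_i+\psi_i\,[\bar s(i,r_i)-q_i],\qquad u_i=y_i/|y_i|,$$

with $u_i$ arbitrary if $y_i=0$. Then $u=s$ outside $A$, and $gu=q_0$ at depth $3\xi$ or more. In particular, the jumps of $g$ cost no energy in $gu$.

We check that the normalization is harmless. For $t_i\ge2\xi$ we have $|y_i-q_i|\le C\sqrt\gamma$. For smaller depth, (2) gives $1-|y_i|\le Cr_iG(i,r_i)$. If $r_i\ge\ell$, Eqs. (17) and (20) bound the square of this quantity by $C\gamma/R$. If $1\le r_i<\ell$, we use $D_Q\le\lambda(Q)+C\varepsilon\ell^d$ instead and obtain $C\gamma/R+CM\nu r_i^{2-d}$.

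So for small $x$ we have $|y_i|\ge1/2$ whenever $r_i$ exceeds a constant $r_0(M)$, and there $|\nabla u|\le4|\nabla y|$. At the other sites we use $|u_i-s_i|\le2|y_i-s_i|$. Together with (16), this gives

$$|\nabla u|\le C_MG(i,r_i+2)\quad\text{on bonds at sites with }t_i<2\xi. \tag{21}$$

*Energy balance.* Let $\hat A$ be the union of the cells meeting $A$. In each of these cells, replace $u$ by a minimizer for $H_P^*(u)$. Then apply $g$ everywhere and call the result $\tilde s$. Write $t_P=\min_Pt_i$. There are three kinds of cells.

(a) Cells with $t_P<20\ell$. We use (9) and (21). A site $j$ belongs to $Q(i,r_i+2)$ only if $r_i+2$ is comparable to $t_j+1$. Therefore $\sum_iG(i,r_i+2)^2$ is at most $C$ times the exchange energy of $s$ within distance $C\ell$ of the cut. By (19), this energy is at most

$$Ck\,(\gamma E_0\ell/L+\varepsilon\ell L^{d-1})=o(E_0)\,k.$$

So these cells and their adjoining bonds cost $\sum Y_P+o(E_0)k$.

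(b) Cells with $20\ell\le t_P\le3\xi$. Let $P^+$ be the union of the cells meeting $Q(i,r_i+2)$ for some $i\in P$. Wherever $\psi$ varies, $q_i$ is the point of $\mathcal M$ nearest to $\bar s(i,\xi)$. Hence (6), (16) and (17) give, at every site of $P$ and on every adjoining bond,

$$|\nabla u|^2+\varepsilon[w(u_i)-w_0]\le Ct_P^{-d}h(P^+).$$

The set $P^+$ has diameter at most $Ct_P$, and its depths lie between $t_P/3$ and $2t_P$. Summing over $P$ and using (19),

$$\sum_P|P|\,t_P^{-d}h(P^+)\le C\lambda\{i:1\le t_i\le6\xi\}\le C\gamma E_0k/R.$$

By (8), these cells and their adjoining bonds cost at most $\sum(\varepsilon w_0|P|+Y_P)+C\gamma E_0k/R$.

(c) Cells with $t_P>3\xi$. Here $u$ is a constant in $\mathcal M$, and (8) gives the cost $\varepsilon w_0|P|+Y_P$.

The old energy of $\hat A$ was $\varepsilon w_0|\hat A|+h(\hat A)-Y(\hat A)$, and $A_0\subset\hat A\subset U$. So the energy changes by at most

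$$-h(A_0)+2Y(U)+[C\gamma/R+o(1)]E_0k.$$

Here $C$ is independent of $\gamma$, $R$ and $M$. Taking $R$ large proves (18). ∎

**Probability of a contour.** Let $Z^\omega$ be the partition function. Suppose that

$$Y(U)\le bk/2,\qquad T\ln(Z^{g\omega}/Z^\omega)\le bk. \tag{22}$$

Every block of $U$ outside $\Gamma$ has $h\le\gamma E_0$, so $\sum_{B\subset U}D_B\le C_Rh(A_0)$. The energy gain in (18) is thus at least $3bk+c_R\sum_{B\subset U}D_B$.

Fix the spins outside $U$. Integration along a spanning tree of each block gives

$$\int e^{-c_RD_B/T}ds_B\le(C_RT)^{(n-1)(|B|-1)/2}.$$

Next, consider a minimizer of $H^{g\omega}$ over the spins in $U$, with $gs$ fixed outside. The gradient vanishes there and the Hessian is bounded. Moving each spin by at most $\sqrt T$ therefore shows that

$$\int e^{-H^{g\omega}/T}ds_U\ge(cT)^{(n-1)|U|/2}\,e^{-\min H^{g\omega}/T}.$$

Now integrate over the outside spins, on which $s\mapsto gs$ preserves the measure. The Gibbs probability of $(\Gamma,g)$ is at most

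$$e^{-2bk/T}\,C_R^{|U|}\,T^{-Ck}\le e^{-bk/T}. \tag{23}$$

The last inequality holds for $T\le c_0\varepsilon$, because $|U|\le C_Rbk/\varepsilon$.

**Fluctuations of the disorder.** Fix a block $B_1$. There are at most $C^k$ pairs $(\Gamma,g)$ with $k$ blocks that lie within $k$ blocks of $B_1$. We show that (22) holds for all of them, and for all $k$, with probability tending to one as $x\to0$.

The $Y_P$ are independent. For $M$ large enough in terms of $R$ and $\gamma$, Lemma 1 bounds the probability of $Y(U)>bk/2$ by $e^{-c\gamma\zeta k}$. Since $\zeta$ is arbitrary, the first condition follows.

For $d=2$, condition (E) gives $Z^{g\omega}=Z^\omega$. For $d=3$ we follow Ding and Zhuang [8], using the coarse-graining of Ref. [15]. On each dyadic cube of side $2^j$ blocks, let $g^{(j)}$ be the most frequent value of $g$, with ties broken in a fixed order.

The field $g$ jumps across at most $6k$ block faces. Applying (2) to the indicators of its values gives two facts. First, $g^{(j)}\ne g$ on at most $C2^jk$ blocks. Second, two adjacent dyadic cubes with different $g^{(j)}$ together contain at least $c4^j$ jumps. So there are at most $k_j=Ck4^{-j}$ such pairs of cubes, and each pair meets $\Gamma$.

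List these pairs along a walk of length $Ck$ that starts at $B_1$ and visits all of $\Gamma$. Record their successive displacements, their orientations and the values of $g^{(j)}$. For $k_j\ge1$ this leaves at most $(C4^j)^{Ck_j}$ possibilities for $(g^{(j)},g^{(j+1)})$. Once $k_j<1$ or $j=N$, the field $g^{(j)}$ is constant and does not change $Z$.

The quantity $T\ln Z$ changes by at most $K/2$ when the disorder at one site changes, and a site is empty with probability $1-x$. Its martingale increments are thus bounded, with conditional variances at most $Cx$.

Condition on the disorder where $g^{(j)}=g^{(j+1)}$. Since all the maps preserve $\mu$, the quantities $T\ln Z^{g^{(j)}\omega}$ and $T\ln Z^{g^{(j+1)}\omega}$ have the same conditional mean. Apply Bernstein's inequality for martingales, with variance bound $Cx2^jkL^3$. It shows that they differ by more than $bk2^{-j/4}/7$ with probability at most

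$$4\exp(-c_R\,\xi\,k\,2^{-3j/2}).$$

For large $\xi$ this exponent dominates the entropy $C(j+1)k4^{-j}$. Also, $k2^{-3j/2}\ge ck^{1/4}$ when $k_j\ge1$. The sum of all the failure probabilities over $j$ and $k$ therefore tends to zero. Since $\sum_j2^{-j/4}<7$, the second condition in (22) follows.

**End of the proof.** Suppose that two blocks $B_1,B_2$ are not both good with the same label. By the second topological property, some contour contains one of them or separates them. That contour lies within $k$ blocks of $B_1$ or $B_2$.

By (22) and (23), this event has disorder-averaged probability $o(1)$, uniformly in $B_1$, $B_2$ and $N$. Averaging over $B_2$ gives $\mathbb E\langle\mathrm{dist}(\bar s_\Lambda,\mathcal M)\rangle\le C\sqrt\gamma+o(1)$. This proves Theorem 2. ∎

### 6.2. Arbitrary concentration

**Theorem 3.** *Let $\mu$ be cubic, and let $d\ge2$, $n\ge2$, $K_0>0$ and $0<x\le1$ be arbitrary. For every $\delta\in(0,1)$ there are $L,c_1,T_0>0$ such that*

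$$\mathbb E\big\langle\mathbf 1\{s_i^as_j^a\ge c_1\}\big\rangle\ge1-\delta,\qquad\mathbb E\langle s_i^as_j^a\rangle\ge(1-\delta)c_1$$

*for $0<T<T_0$, every cube $\Lambda$ with side a multiple of $L$, all $i,j\in\Lambda$, and every component $a$.*

Thus all $n$ components order simultaneously. A related persistence of order was argued heuristically for collinear random fields in Ref. [16].

*Proof.* Take $a=1$. Put $\rho_i=|s_i^1|$ and $v_i=(\rho_i,s_i^2,\dots,s_i^n)$. The defect energy does not depend on the signs of the $s_i^1$, so the Wolff representation [17] applies. The joint weight of $v$ and a set of open bonds is

$$e^{-H(v)/T}\prod_{\text{open}}p_{ij}\prod_{\text{closed}}(1-p_{ij})\;2^{\text{number of clusters}},\qquad p_{ij}=1-e^{-2\rho_i\rho_j/T}. \tag{24}$$

Each cluster receives an independent uniform sign.

Fix an integer $r>4d/K$. A *seed* is a cube of side $r$ filled with defects of axis $e_1$. Given $\eta>0$, choose $L$ so that a block of side $L$ contains a seed with probability at least $1-\eta$.

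Suppose that $B$ contains a seed. Minimize $H(v)$ over $B^*$, subject to $\rho\ge0$, with arbitrary such $v$ fixed outside. We claim that every minimizer has $\rho>0$ throughout $B^*$.

If $\rho_i=0$ and a neighbor has $\rho_j>0$, tilt $v_i$ toward $e_1$. The exchange energy falls at first order, while the defect energy changes only at second order. So a single zero forces $\rho=0$ on $B^*$ and on its neighbors. But then setting $v=e_1$ on the seed gains $Kr^d/2$ and costs at most $2dr^{d-1}$. This contradiction proves the claim.

The boundary values form a compact set, and $B^*$ has finitely many disorder configurations. Hence there are $c_1,\Delta>0$ such that any $v$ with $\min_{B^*}\rho\le\sqrt{c_1}$ has energy at least $\Delta$ above the minimum.

Now call $B$ good if $\rho\ge\sqrt{c_1}$ on $B^*$ and all bonds in $B^*$ are open. Condition (24) on the spins outside $B^*$ and on the bonds not touching it. The cluster factor then varies by a ratio bounded independently of $T$. So for small $T$, a block with a seed is bad with conditional probability at most $\eta$, whatever the conditioning.

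Any $k$ blocks include at least $k/4^d$ whose regions $B^*$ are disjoint and nonadjacent. The disorder-averaged probability that all $k$ are bad is therefore at most $(2\eta)^{k/4^d}$. Counting contours as in Section 6.1, the blocks of $i$ and $j$ are joined by a path of good blocks, except with probability

$$\sum_kC^k(2\eta)^{k/4^d}\le\delta$$

for small $\eta$. When such a path exists, $i$ and $j$ lie in one cluster and $s_i^1s_j^1=\rho_i\rho_j\ge c_1$. Sites in different clusters contribute zero to the correlation, and sites in the same cluster contribute a nonnegative amount. Both assertions follow. ∎

## 7. Conclusions

For defects of any strength, the global anisotropy at low concentration is given by Eqs. (3)–(5). For $d=3$ the result of Ref. [4] is the beginning of its expansion in $K_0/J$. For $d=2$ the anisotropy is of order $Jx/\ln(1/x)$ and is independent of $K_0$.

Under condition (E), the low-concentration, low-temperature phase is ferromagnetic and almost saturated. This covers a dense set of distributions, including every uniaxial asymmetry $\tau>0$. For the cubic distribution, order exists at sufficiently low temperature for every concentration and every defect strength.

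The proofs give no explicit value of $x_0$, and the temperature bounds are not expected to be optimal. They do not treat degenerate minima, easy axes unrelated by symmetry, or, for $d=2$, easy axes related only by a statistical symmetry. Whether weakly anisotropic distributions have an Imry–Ma phase at higher concentration is not settled here.
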